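\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\aDim}{aDim}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dimFS}[1]{\dim_{\textup{FS}}^{#1}}
\newcommand{\DimFS}[1]{\Dim_{\textup{FS}}^{#1}}
\newcommand{\adimFS}[1]{\adim_{\textup{FS}}^{#1}}
\newcommand{\aDimFS}[1]{\aDim_{\textup{FS}}^{#1}}
\newcommand{\mh}{\textup{MH}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Possible Values of Multi-Head Finite-State Predimensions}
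\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li, Lutz, and Lutz proved that an additional head can lower the $h$-head finite-state predimension of a sequence, by a margin that tends to 0 as $h$ grows. We determine all the ways in which predimension can depend on the number of heads. Our main theorem says that the oblivious and adaptive predimensions and strong predimensions of a single sequence can be prescribed for all $h$ at once, subject only to the relations that are immediate from the definitions. In particular, one additional oblivious head can bring a sequence from adaptive predimension 1 to strong predimension 0, and a sequence with oblivious multi-head dimension 1 can have adaptive two-head strong predimension 0. We also prove that a sequence has oblivious $h$-head predimension 1 exactly when no oblivious $h$-head gambler wins unbounded capital on it. This answers the question that motivated Huang, Li, Lutz, and Lutz.
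\end{abstract}

\section{Introduction}

This paper gives an optimal form of the hierarchy theorem for multi-head finite-state predimensions. Our main theorem identifies exactly which values these predimensions can jointly take on a sequence.

The problem arose through the following developments.
\begin{enumerate}[(i)]
\item Dai, Lathrop, J. Lutz, and Mayordomo~\cite{DLLM} defined finite-state dimension by the rate at which a finite-state gambler can win money on a sequence. Athreya, Hitchcock, J. Lutz, and Mayordomo~\cite{AHLM} defined its strong counterpart.
\item Building on an example of Becher, Carton, and Heiber~\cite{BCH}, Huang, Li, J. Lutz, and N. Lutz~\cite{HLLL} gave the gambler $h-1$ trailing heads that move obliviously. In analogy with the theorem of Yao and Rivest~\cite{YR}, they found, for each $h$, a sequence $Y$ with $\dimFS{(h)}(Y)=1$ and $\DimFS{(h+1)}(Y)\le 1-1/p$, where $p$ is the $(h+1)$st prime.
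\item Cruz, Glashausser, Li, and N. Lutz~\cite{CGLL} allowed the heads to move adaptively. They showed that this adds power, and that the same sequences $Y$ still separate $h+1$ oblivious heads from $h$ adaptive heads.
\item Cruz, Glashausser, and N. Lutz~\cite{CGL} found a sequence whose adaptive two-head strong predimension lies more than $0.3$ below its oblivious multi-head dimension.
\end{enumerate}
The gaps in (ii) and (iii) are at most $1/3$ and tend to 0, and each $h$ has its own witness.

Section~\ref{sec:def} recalls the four predimensions involved. In section~\ref{sec:main} we show that every assignment of values to them that respects the obvious relations is attained by some sequence, over any alphabet. Thus each gap in (ii)--(iv) can be raised to the maximum value 1, and one sequence can separate all levels of the hierarchy.

A gap of 1 calls for a new kind of witness. Intuitively, a trailing head of speed $\sigma<1$ supplies only $\sigma$ symbols per step, so it should be worth at most $\sigma$. We therefore use infinitely many gamblers, with speeds tending to 1. For strong predimension, each of them must do well on \emph{all} long prefixes, so the patterns that they exploit must coexist. We assign each speed its own digit in a mixed-radix expansion of positions, and we impose the patterns together by a product code.

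Several ingredients come from earlier work. Making a symbol the sum of symbols at fixed fractions of its position is the idea of~\cite{HLLL}. So is bounding a gambler's gain on an interval by showing that its trailing heads learn nothing about that interval; this was extended to adaptive heads in~\cite{CGLL}. Sequences that direct an adaptive head appear in~\cite{CGLL,CGL}, and~\cite{CGL} exploits the rationality of oblivious speeds. The factors of our code are finite versions of Ledrappier's example~\cite{Led}, and we analyze them by a Newton polytope argument familiar from the study of higher-order mixing (see~\cite{EW}).

In section~\ref{sec:random} we show that oblivious $h$-head predimension 1 is equivalent to $h$-head randomness. For $h=1$ this is known~\cite{SS,BHV}, and the multi-head case is the open question with which~\cite{HLLL} concludes. It follows that a sequence can be random for $h$ heads and yet have strong predimension 0 for $h+1$ heads.

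\section{Preliminaries}

\paragraph{Strings and Sequences}
We identify the alphabet $\Sigma$ with $\Z/\kappa\Z=\{0,\ldots,\kappa-1\}$, where $\kappa\ge2$, and $\log$ has base $\kappa$. Positions are numbered from 0. We write $S[m..n]$ for $S[m]\cdots S[n]$, and $S[V]$ for the string of symbols at the positions in a finite set $V$. A real interval used as a set of positions stands for the integers in it. The $\ell$th unit vector is $e_\ell$.

\paragraph{Probability}
Besides Markov's inequality and the Borel--Cantelli lemma, we use Azuma's inequality: if $0=X_0,X_1,\ldots,X_m$ is a martingale, in the probabilistic sense, with increments in $[-1,1]$, then $\Pr[|X_m|>x]\le2\exp(-x^2/(2m))$.

\paragraph{Normality}
A sequence over a finite alphabet $\Omega$ is \emph{normal} if, whenever it is cut into consecutive strings of a fixed length $m$, each element of $\Omega^m$ has limiting frequency $|\Omega|^{-m}$ among those strings. This is equivalent to the definition by overlapping occurrences~\cite{Bug}.

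\section{Multi-Head Finite-State Gamblers and Dimensions}\label{sec:def}

The following definitions are those of~\cite{HLLL,CGLL}, with initial capital normalized to 1.

\begin{definition}
An \emph{adaptive $h$-head finite-state gambler} (\emph{adaptive $h$-FSG}) consists of a finite set $Q$ of states, an initial state $q_0$, a transition function $\delta:Q\times\Sigma^h\to Q\times\{0,1\}^{h-1}$, and a function $\beta$ assigning a rational probability distribution on $\Sigma$ to each state.
\end{definition}

All heads start at position 0 of the input $S$. In step $n$ the state is $q_n$, the \emph{leading head} is at $n$, and the \emph{trailing heads} are at $\pi_1(n),\ldots,\pi_{h-1}(n)\le n$. The gambler bets $\beta(q_n)$ on $S[n]$. It then applies $\delta$ to $q_n$ and the $h$ scanned symbols, which yields $q_{n+1}$ and the set of trailing heads that advance one position. Its \emph{martingale} and its \emph{$s$-gale} are given by
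\[d_G(S[0..n-1])=\prod_{m<n}\kappa\,\beta(q_m)(S[m]),\qquad d_G^{(s)}(w)=\kappa^{(s-1)|w|}d_G(w).\]
Such a function \emph{succeeds} on $S$ if it is unbounded on the prefixes of $S$, and \emph{succeeds strongly} if it tends to infinity on them.

The gambler is \emph{oblivious} if its movements are dictated by a component of the state that evolves independently of the input. The oblivious movement schedules are exactly the eventually periodic ones. In particular, each trailing head then has a rational \emph{speed} $\varsigma\in[0,1]$, with position $\varsigma n+O(1)$ in step $n$.

\begin{definition}
The \emph{predimension} $\dimFS{(h)}(S)$ is the infimum of all $s\ge0$ such that the $s$-gale of some oblivious $h$-FSG succeeds on $S$. The \emph{strong predimension} $\DimFS{(h)}(S)$ is defined in the same way with strong success. Allowing adaptive gamblers gives $\adimFS{(h)}(S)$ and $\aDimFS{(h)}(S)$. The \emph{multi-head finite-state dimension} of $S$ is $\dimFS{\mh}(S)=\inf_h\dimFS{(h)}(S)$.
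\end{definition}

\section{All Hierarchies of Predimensions}\label{sec:main}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Let $(a_h)$, $(b_h)$, $(a'_h)$, $(b'_h)$ be real sequences indexed by $h\in\Z^+$. There is an $S\in\Sigma^\omega$ such that, for all $h$,
\[\dimFS{(h)}(S)=a_h,\quad\DimFS{(h)}(S)=b_h,\quad\adimFS{(h)}(S)=a'_h,\quad\aDimFS{(h)}(S)=b'_h\]
if and only if the four sequences are nonincreasing, $a'_1=a_1$, $b'_1=b_1$, and, for all $h$,
\[0\le a'_h\le a_h\le b_h\le1\quad\text{and}\quad a'_h\le b'_h\le b_h.\]
\end{theorem}

\begin{corollary}\label{cor:gaps}
The following hold over every alphabet.
\begin{enumerate}
\item For each $h\in\Z^+$ there is a $Y$ with $\adimFS{(h)}(Y)=\dimFS{(h)}(Y)=1$ and $\DimFS{(h+1)}(Y)=0$.
\item There is a $Y$ whose four $h$-head predimensions all equal $1/h$, for every $h$.
\item There is a $Y$ with $\dimFS{\mh}(Y)=1$ and $\aDimFS{(2)}(Y)=0$.
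\end{enumerate}
\end{corollary}

The conditions in Theorem~\ref{thm:main} are necessary: a head can be ignored, oblivious gamblers are adaptive, strong success implies success, the two models coincide for one head, and uniform bets succeed strongly for every $s>1$. Now fix four sequences that satisfy the conditions. We construct a random sequence $S$ that almost surely has the required predimensions. The lemmas in this section are proved in Appendix~\ref{app:main}.

\paragraph{Levels and Groups}
For each \emph{level} $\ell\in\Z^+$, let $p_\ell$ be the least prime exceeding $2^{\ell^2}$, and define
\[\sigma_\ell=1-1/p_\ell,\qquad\theta_\ell=-\ln\sigma_\ell,\qquad m_\ell(r)=p_\ell^{\,r+1}(p_\ell-1)^{\ell-r}\quad(-1\le r\le\ell).\]
The $\sigma_\ell$ will be head speeds. The $m_\ell(r)$ will be radices, and they satisfy $m_\ell(r-1)=\sigma_\ell m_\ell(r)$.

For $k\in\Z^+$, let $g_k$ be the exponent of 2 in $\lceil k/2\rceil$, and let $\tau_k=g_1+\cdots+g_k\le k^2$, with $\tau_0=0$. The $k$th \emph{group} of levels is $\Gamma_k=\{\tau_{k-1}+1,\ldots,\tau_k\}$. Every $g\in\N$ is the size of $\Gamma_k$ for infinitely many odd $k$ and infinitely many even $k$. Odd groups will serve oblivious gamblers. Even groups will serve adaptive gamblers, and we call their levels \emph{shifted}. Let
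\[J_k=\prod_{\ell=1}^{\tau_k}\{0,\ldots,\ell\},\qquad B_j=\prod_{\ell=1}^{\tau_k}m_\ell(j_\ell)\quad(j\in J_k).\]
We also use $B_j$ when a coordinate of $j$ is $-1$. For fixed $j\in J_k$, each natural number has a unique expansion
\[\langle i,z\rangle_j=\sum_{\ell=1}^{\tau_k}i_\ell\prod_{\ell'<\ell}m_{\ell'}(j_{\ell'})+zB_j,\qquad 0\le i_\ell<m_\ell(j_\ell),\quad z\in\N.\]

\paragraph{Stages, Cells, and Blocks}
\emph{Stage} $K$ is the interval $[N,N^2)$, where $N=N_K=2^{2^K}$. We use only stages $K\ge K_0$, for a sufficiently large constant $K_0$. An $o(1)$ in an exponent of $N$ refers to $K\to\infty$ and is uniform within the stage.

The interval $[\ln N,2\ln N)$ is the only \emph{piece} of level 0. For $\ell=1,\ldots,\tau_K$, cut each piece of level $\ell-1$, starting at its left end, into half-open pieces of level $\ell$. These have length $\theta_\ell$, except that the last may be shorter. Give them the \emph{digits} $0,1,\ldots,\ell,0,1,\ldots,\ell,\ldots$ in order. A \emph{cell} is the image under $\exp$ of a piece of level $\tau_K$. Its \emph{version} $j\in J_K$ lists the digits of the pieces that contain that piece. Define
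\[M=K!\lceil N^{1/2}\rceil,\qquad H=K!\lceil N^{1/3}\rceil,\qquad w(j)=K!\lceil N^{1/4}\rceil\prod_{\text{shifted }\ell\le\tau_K}m_\ell(j_\ell),\]
and, for $y\in\N$,
\[I(y,j)=[\,yMB_j,\,(y+1)MB_j),\qquad\st(y,j)=(yM+H+w(j))B_j.\]
The interval $I(y,j)$ is a \emph{block} if it lies in a cell of version $j$. Distinct blocks are disjoint. The part of a block before $\st(y,j)$ is its \emph{header}, and the rest is its \emph{body}. The body position $\st(y,j)+\langle i,z\rangle_j$ has \emph{address} $(i,z)$. The blocks of a stage that have the same $y$ form \emph{tower} $y$. Positions in no block are \emph{filler}, and $S$ is 0 there.

\begin{lemma}\label{lem:geom}
The following hold in stage $K$.
\begin{enumerate}[(a)]
\item We have $B_j\le N^{o(1)}$ and $w(j)\le N^{1/4+o(1)}$. If $w(j)=w(j')$, then $j$ and $j'$ agree on all shifted levels.
\item If $I(y,j)$ is a block and $j_\ell\ge1$, then $I(y,j-e_\ell)=\sigma_\ell I(y,j)$ is a block.
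\item If tower $y$ is nonempty, then $yM\ge N^{1-o(1)}$, and the intervals $I(y,j)$ for distinct $j$ are at least $N^{1-o(1)}$ apart, even if coordinates $-1$ are allowed.
\item There are at most $N^{o(1)}$ cells and at most $N^{1/2+o(1)}$ filler positions.
\item For $N\le n\le N^2$, the blocks with $j_\ell=0$ contain $O(n/\ell)$ positions below $n$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\paragraph{The Bodies}
Let $(\alpha_h,\alpha'_h)$ be $(a_h,a'_h)$ in odd stages and $(b_h,b'_h)$ in even stages. The \emph{type} of tower $y$ is the pair $(t,t')$ of elements of $\N\cup\{\infty\}$ given by
\[t=\big|\{h\mid K\alpha_h>(y\bmod K)\}\big|,\qquad t'=\big|\{h\mid K\alpha'_h>(y\bmod K)\}\big|.\]
Our hypotheses give $t'\le t$, and $t'=0$ only if $t=0$. The aim is that predicting this tower should take $t$ oblivious trailing heads, or $t'$ adaptive ones.

Put $t_k=t$ for odd $k$ and $t_k=t'$ for even $k$. For each $k\le K$ with $t_k\le g_k$, the tower has a \emph{check} $\Delta_k$, namely the set of the first $t_k$ levels of $\Gamma_k$. Its \emph{codewords} are the functions $c:J_K\to\Sigma$ such that, for each of its checks $\Delta$,
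\begin{equation}\label{eq:check}
c(j)=\sum_{\ell\in\Delta}c(j-e_\ell)\quad\text{whenever $j_\ell\ge1$ for all $\ell\in\Delta$.}
\end{equation}
For type $(0,0)$ the checks are empty sets, so the only codeword is 0.

Independently for each stage, tower $y$, and address $(i,z)$, choose a uniformly random codeword $c_{y,i,z}$ of that tower. In the body of block $I(y,j)$, the symbol of $S$ with address $(i,z)$ is $c_{y,i,z}(j)$.

For example, $\Gamma_3=\{1\}$, $m_1(0)=6$, and $m_1(1)=9$. If $t=1$ and $j_1=1$, then the body of $I(y,j)$ is the body of $I(y,j-e_1)$ with three symbols inserted after every six. Higher levels insert longer strings at much lower densities.

\begin{definition}
A set $A\subseteq J_K\setminus\{j\}$ is \emph{harmless} for the block $I(y,j)$ if, for every check $\Delta$ of tower $y$, the set of restrictions $\{j'|_\Delta: j'\in A\}\setminus\{j|_\Delta\}$ has fewer than $|\Delta|$ elements.
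\end{definition}

\begin{lemma}\label{lem:code}
If $A$ is harmless for $I(y,j)$ and $c$ is a uniformly random codeword of tower $y$, then $c(j)$ is uniform on $\Sigma$ and independent of $c|_A$.
\end{lemma}

\paragraph{The Gamblers}
For each $k\in\Z^+$ we define a $(g_k+1)$-FSG $G_k$, with trailing heads indexed by $\Gamma_k$. A \emph{rule} is a pair $(\Delta,j)$, where $\Delta$ is a possibly empty initial segment of $\Gamma_k$, $j\in J_k$, and $j_\ell\ge1$ for all $\ell\in\Delta$. A \emph{mode} is either a rule or \emph{idle}. A \emph{command} consists of a vector $\xi\in\{-1,0,1\}^{\Gamma_k}$ and a mode.

The \emph{channel} of $G_k$ is the set of positions congruent to $2^k$ modulo $2^{k+1}$. Channels are pairwise disjoint and contain no odd position. Let $L=L_k$ be a large common multiple of $2^{k+2}$ and the numbers $2B_j$ for $j\in J_k$. The \emph{frames} of $G_k$ are the intervals $[n,n+L)$ with $L\mid n$.

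The channel symbols in the first half of a frame specify a command. The first $2g_k$ of them form pairs $(x_\ell,x'_\ell)$, read as integers, and $\xi_\ell=\sgn(x_\ell-x'_\ell)$. The remaining ones determine the mode through a fixed surjection that sends the all-zero string to idle. We take $L$ large enough for such a surjection to exist. For use in headers, we fix one encoding of each command, with $(0,\text{idle})$ encoded by zeros.

The gambler has a \emph{starting stage} $K_k\ge\max\{K_0,L_k\}$, to be chosen in Lemma~\ref{lem:steer}. Let $n_k$ be the first multiple of $L$ in that stage. Until step $n_k$, the gambler bets uniformly and follows a fixed schedule that brings head $\ell$ to $\sigma_\ell(n_k+L)$. This is possible because $n_k\ge L^2\ge p_\ell L$. It is then idle. At a frame boundary $n\ge n_k$, the \emph{displacement} of head $\ell$ is
\[D_\ell=\pi_\ell(n)-\sigma_\ell(n+L).\]
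The gambler does not store $D_\ell$. It does store the \emph{buffer} of each head $\ell$, which consists of the $\sigma_\ell L$ symbols just to the left of that head. The buffer thus begins at position $\sigma_\ell n+D_\ell$. In the frame $[n,n+L)$, the gambler acts as follows.
\begin{itemize}
\item If it is idle, it bets uniformly and reads the command. Head $\ell$ advances $\sigma_\ell L/2$ positions in the first half of the frame and $\sigma_\ell L/2+\xi_\ell$ in the second half. (Note that $\sigma_\ell L/2$ is an integer in $[1,L/2-1]$.) For odd $k$, the vector $\xi$ is replaced by 0. The command's mode is adopted for the next frame.
\item If it has the rule $(\Delta,j)$, head $\ell$ advances $\sigma_\ell L/2$ positions in each half. The gambler makes a \emph{prediction} at each position $n+\langle i,z\rangle_j$ of the frame such that $i_\ell<m_\ell(j_\ell-1)$ for all $\ell\in\Delta$. The prediction is
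\begin{equation}\label{eq:predict}
\sum_{\ell\in\Delta}S\big[\sigma_\ell n+D_\ell+\langle i,z\rangle_{j-e_\ell}\big].
\end{equation}
Since $z<L/B_j$, these symbols are in the buffers at time $n$. The gambler bets $1-1/L$ on the predicted symbol and divides the rest equally. At other positions it bets uniformly. After a wrong prediction, it bets uniformly to the end of the frame and is idle in the next frame. Otherwise it keeps its rule.
\end{itemize}
In each half of a frame, a head makes its moves as early as possible. All of this takes finitely many states, and $G_k$ is oblivious when $k$ is odd. A rule makes predictions at all but a fraction at most $\sum_{\ell\in\Gamma_k}1/p_\ell$ of each frame. It always makes one at position $n+1$.

\paragraph{The Headers}
Call $G_k$ \emph{active} in stage $K$ if $K_k\le K$. In this case $k<L_k\le K$, so $L_k$ divides $K!$ and every header and body is a union of frames of $G_k$. A block $I(y,j)$ is \emph{$k$-good} if $t_k\le g_k$ and $j_\ell\ge1$ for all $\ell\in\Delta_k$. In a $k$-good block, the \emph{target} of head $\ell\in\Delta_k$ is
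\begin{equation}\label{eq:target}
\st(y,j-e_\ell)-\sigma_\ell\st(y,j)=\big(w(j-e_\ell)-w(j)\big)B_{j-e_\ell}.
\end{equation}
All other targets are 0. For odd $k$, the value~\eqref{eq:target} is also 0. Since $K_0$ is large, all targets have absolute value at most $N^{0.3}$.

We fill the headers from left to right, running the gamblers on the part of $S$ already defined. A header that begins at $n$ consists of zeros, apart from the following symbols for each active $G_k$.
\begin{enumerate}[(1)]
\item If $G_k$ has a rule in the frame beginning at $n+kK!$, then the symbol at the odd position $n+kK!+1$ is the prediction of that rule plus 1. Consequently, at time $n+K\cdot K!$ every active gambler is idle and has the displacements that it had at time $n$.
\item From time $n+K\cdot K!$, the channel of $G_k$ carries commands that keep it idle and move each displacement one unit toward its target, until all targets are reached.
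\item If the block is $k$-good, then the last frame of $G_k$ in the header carries the command with $\xi=0$ and the rule $(\Delta_k,(j_1,\ldots,j_{\tau_k}))$.
\end{enumerate}
If $G_k$ has some $|D_\ell|>N^{0.3}$ at time $n$, we say that it \emph{fails}, and we omit (2) and (3) for it. Otherwise these steps fit in the header, because $K\cdot K!+(2N^{0.3}+1)K\le H$ for $K\ge K_0$. This completes the definition of $S$.

\medskip

Let $E_h(n)$ count the body positions below $n$ whose towers have $t\ge h$, and let $E'_h(n)$ count those with $t'\ge h$. Lemma~\ref{lem:density} computes the densities of these positions. Lemma~\ref{lem:steer} says that the headers keep control of the gamblers, although an idle gambler also obeys the accidental commands in the bodies. Lemmas~\ref{lem:win} and~\ref{lem:lose} say that the counted positions are essentially those on which $h$ heads cannot win.

\begin{lemma}\label{lem:density}
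The ratio $E_h(n)/n$ has limit inferior $a_h$ and limit superior $b_h$. The ratio $E'_h(n)/n$ has limit inferior $a'_h$ and limit superior $b'_h$.
\end{lemma}

\begin{lemma}\label{lem:steer}
The starting stages can be chosen so that, almost surely, all but finitely many $k$ have the following property. Throughout the body of every $k$-good block in every stage $K\ge K_k$, the gambler $G_k$ has a rule and all its predictions are correct.
\end{lemma}

Fix such starting stages.

\begin{lemma}\label{lem:win}
Almost surely, for all $h\in\Z^+$ and $\varepsilon>0$, some oblivious $h$-FSG $G$ satisfies
\[\log d_G(S[0..n-1])\ge n-E_h(n)-\varepsilon n\]
for all large $n$, and some adaptive $h$-FSG satisfies the same bound with $E'_h$ in place of $E_h$.
\end{lemma}

\begin{lemma}\label{lem:lose}
Almost surely, for all $h\in\Z^+$, every oblivious $h$-FSG $G$ satisfies
\[\log d_G(S[0..n-1])\le n-E_h(n)+o(n),\]
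and every adaptive $h$-FSG satisfies the same bound with $E'_h$ in place of $E_h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $S$ for which the conclusions of Lemmas~\ref{lem:win} and~\ref{lem:lose} hold. Every oblivious $h$-FSG has $\log d_G^{(s)}(S[0..n-1])\le sn-E_h(n)+o(n)$. By Lemma~\ref{lem:density}, its $s$-gale does not succeed if $s<a_h$ and does not succeed strongly if $s<b_h$.

For each $\varepsilon>0$, some oblivious $h$-FSG has $\log d_G^{(s)}(S[0..n-1])\ge(s-\varepsilon)n-E_h(n)$ for all large $n$. Its $s$-gale succeeds if $s>a_h+\varepsilon$ and succeeds strongly if $s>b_h+\varepsilon$. Hence $\dimFS{(h)}(S)=a_h$ and $\DimFS{(h)}(S)=b_h$. The same argument with $E'_h$ gives the adaptive values.
\end{proof}

\section{Randomness and Full Predimension}\label{sec:random}

Call a sequence \emph{$h$-head random} if no martingale of an oblivious $h$-FSG succeeds on it, and \emph{multi-head random} if this holds for every $h$. In this section $S$ is an arbitrary sequence.

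\begin{theorem}\label{thm:random}
For each $h\in\Z^+$, a sequence $S$ is $h$-head random if and only if $\dimFS{(h)}(S)=1$. Hence $S$ is multi-head random if and only if $\dimFS{\mh}(S)=1$.
\end{theorem}

We use the theorem of Schnorr and Stimm~\cite{SS} that, over any finite alphabet, the martingale of a one-head finite-state gambler is bounded on every normal sequence. We apply it over a product alphabet, as Bienvenu, Gimbert, and Pulari~\cite{BGP} did for probabilistic gamblers. The following lemma supplies the normality. Its inductive step is in the spirit of work on relative and conditional normality~\cite{NPS,Shen}.

\begin{lemma}\label{lem:joint}
Suppose that $\dimFS{(h)}(S)=1$. Let $1\le r\le h$, let $0<u_1<\cdots<u_r$ be integers, and let $\gamma_1,\ldots,\gamma_r\in\N$. Then the sequence $W$ given by
\[W_n=\big(S[u_in+\gamma_i\,..\,u_i(n+1)+\gamma_i-1]\big)_{1\le i\le r}\]
is normal over $\Omega=\Sigma^{u_1}\times\cdots\times\Sigma^{u_r}$.
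\end{lemma}

\begin{proof}
Multiplying all $u_i$ by $m$ amounts to cutting $W$ into strings of length $m$. It therefore suffices to prove, for all choices of parameters, that the letters of $W$ are equidistributed. We use induction on $r$. Write $W_n=(X_n,Y_n)$, where $Y_n$ is the last component. The $X_n$ are equidistributed, trivially if $r=1$ and by the induction hypothesis otherwise.

Suppose that the empirical distributions of the $W_n$ converge along a subsequence to a nonuniform distribution $\mu$. The $X$-marginal of $\mu$ is uniform, so the base-$\kappa$ conditional entropy of $Y$ given $X$ under $\mu$ is less than $u_r$. Hence there are positive rational conditional probabilities $\nu(y\mid x)$ with
\[\sum_{x,y}\mu(x,y)\log\big(\kappa^{u_r}\nu(y\mid x)\big)>0.\]
Since $u_i<u_r$ for $i<r$, an oblivious $r$-FSG can arrange, for all large $n$, that trailing head $i$ is at $u_i(n+1)+\gamma_i$ when the leading head is at $u_rn+\gamma_r$. Let it bet uniformly until this holds. From then on it knows $X_n$ before it bets on $Y_n$. By betting according to $\nu(\cdot\mid X_n)$, it multiplies its capital by $\kappa^{u_r}\nu(Y_n\mid X_n)$. Its capital thus grows exponentially along the subsequence, which contradicts $\dimFS{(r)}(S)\ge\dimFS{(h)}(S)=1$.
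\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $d_G^{(s)}$ succeeds for some $s<1$, then so does $d_G$. Thus randomness implies predimension 1.

Conversely, let $\dimFS{(h)}(S)=1$, and let $G$ be an oblivious $h$-FSG whose movements have period $u$ from step $n_0$ on. \emph{Round} $n$ consists of the $u$ steps beginning with step $n_0+un$. A trailing head that advances $v$ positions per round reads only positions in $[vn,v(n+1)+n_0]$ during round $n$. If $v=0$, it reads one fixed symbol. Let $u_1<\cdots<u_{r-1}$ be the distinct values of $v$ with $0<v<u$, and put $\gamma_i=n_0+1$ for $i<r$. Put $u_r=u$ and $\gamma_r=n_0$. Let $W_n=(X_n,Y_n)$ be as in Lemma~\ref{lem:joint}.

A finite automaton reading $W$ can simulate one round of $G$ per letter, treating the $r$ components as separate tapes. Its state $z_n$ holds the state of $G$ and, for each $i$, the $\gamma_i$ symbols of $S$ preceding the $i$th component of $W_n$. The initial values of these data and the symbols under stationary heads are built in.

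In round $n$, the capital of $G$ is multiplied by a rational number $f(z_n,X_n,Y_n)\ge0$ determined by this simulation. Each bet is placed before any head on the last tape reads the symbol being bet on. So for fixed $z$ and $x$, the average of $f(z,x,y)$ over $y$ is 1. Betting $f(z,x,y)/|\Omega|$ on the letter $(x,y)$ therefore defines a one-head finite-state gambler over $\Omega$ with the same capital multipliers. Since $W$ is normal, the products of these multipliers are bounded. Within a round, the capital of $G$ grows by a factor of at most $\kappa^u$. Hence $d_G$ is bounded on $S$.
\end{proof}

Together with Corollary~\ref{cor:gaps}, this gives the following.

\begin{corollary}
For each $h\in\Z^+$, some $h$-head random sequence $Y$ has $\DimFS{(h+1)}(Y)=0$. Some multi-head random sequence $Y$ has $\aDimFS{(2)}(Y)=0$.
\end{corollary}

\section{Conclusion}

The four families of multi-head finite-state predimensions of a sequence satisfy no relations beyond the evident ones. By N. Lutz's characterization of the oblivious predimensions~\cite{Lutz}, Theorem~\ref{thm:main} also determines how the optimal multi-head compression ratios of a sequence can depend on the number of heads. Theorem~\ref{thm:random} shows that the oblivious models give infinitely many distinct settings in which randomness coincides with full (pre)dimension. Its proof depends on periodic head movements, and we do not know whether the same equivalence holds for adaptive gamblers.

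\appendix
\section{Appendix: Proofs from Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Bertrand's postulate gives $p_\ell<2^{\ell^2+1}$. Since $1/p_\ell\le\theta_\ell\le1/(p_\ell-1)$, we have $\theta_\ell/\theta_{\ell-1}\le4^{1-\ell}$ for $\ell\ge2$.

(a) As $\tau_K\le K^2$, both $B_j$ and $K!$ are at most $2^{O(K^8)}=N^{o(1)}$. If $\ell$ is the largest level at which $j$ and $j'$ differ, then the prime $p_\ell$ has exponent $j_\ell-j'_\ell\ne0$ in
\[B_j/B_{j'}=\prod_{\ell'\le\ell}\big(p_{\ell'}/(p_{\ell'}-1)\big)^{j_{\ell'}-j'_{\ell'}}.\]
So $j\mapsto B_j$ is injective, even with coordinates $-1$. The same argument, restricted to shifted levels, applies to $w$.

(b) Consider the cell containing $I(y,j)$, and let $P$ be the corresponding piece of level $\ell$. Its digit is positive, so it has a predecessor $P'$ in the same piece of level $\ell-1$. This $P'$ has digit $j_\ell-1$ and length exactly $\theta_\ell$. Translation by $-\theta_\ell$ maps $P$ onto an initial segment of $P'$. Cuts are measured from left ends, so the translation maps each piece inside $P$ into a piece inside $P'$ with the same digits at levels above $\ell$. Hence multiplication by $\sigma_\ell$ maps our cell into a cell of version $j-e_\ell$. Finally, $B_{j-e_\ell}=\sigma_\ell B_j$.

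(c) If $I(y,j)$ is a block, then $yMB_j\ge N$, so $yM\ge N^{1-o(1)}$. If $B_{j'}<B_{j''}$, then the gap between $I(y,j')$ and $I(y,j'')$ is at least $yM-MB_{j'}\ge N^{1-o(1)}$. Now use the injectivity proved in (a).

(d) Fix a piece of level 1, and let $\nu_\ell$ count the pieces of level $\ell$ in it. Then $\nu_1=1$ and $\nu_\ell\le\nu_{\ell-1}+\theta_1/\theta_\ell$, so $\nu_\ell\le2\theta_1/\theta_\ell$. There are $O(\ln N)$ pieces of level 1, and $1/\theta_{\tau_K}\le p_{\tau_K}\le N^{o(1)}$. This bounds the number of cells. The blocks in a cell of version $j$ cover all but at most $2MB_j$ of its positions.

(e) We may assume $\ell\ge2$. In a piece of level $\ell-1$ and length $x$, the pieces of level $\ell$ with digit 0 have total length at most $x/(\ell+1)+\theta_\ell$. In a piece of level 1, their total length is therefore at most
\[\theta_1/(\ell+1)+\nu_{\ell-1}\theta_\ell=O(1/\ell).\]
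If that piece begins at $\ln x_0$, then its image lies in $[x_0,3x_0/2)$, so the images of these pieces have total length $O(x_0/\ell)$. The values $x_0<n$ form a geometric progression with ratio $3/2$, and their sum is $O(n)$. Blocks have integer endpoints, so this bound on length also bounds the number of positions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
It suffices to find a codeword $c^*$ with $c^*(j)=1$ and $c^*|_A=0$. Adding multiples of $c^*$ then preserves the distribution of $c$, fixes $c|_A$, and shifts $c(j)$ arbitrarily.

Fix a check $\Delta$, which is nonempty because $A$ is harmless. Let $F=\prod_{\ell\in\Delta}\{0,\ldots,\ell\}$, and let $C\subseteq\Sigma^F$ be the group of solutions on $F$ of~\eqref{eq:check} for this $\Delta$. We claim that $C$ projects onto $\Sigma^Z$ for each $Z\subseteq F$ with $|Z|\le|\Delta|$.

If not, duality for finite abelian groups gives a nonzero $u\in\Sigma^F$, supported on $Z$, that is orthogonal to $C$. By the same duality, $u$ is a linear combination of the equations defining $C$. Viewing vectors as Laurent polynomials over $\Z/\kappa\Z$, we obtain
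\[u=fP,\qquad f\ne0,\qquad P=1-\sum_{\ell\in\Delta}X_\ell^{-1}.\]
Since $|Z|\le|\Delta|$, some nonzero linear functional $\varphi$ on $\mathbb{R}^\Delta$ is constant on $Z$. Order $\Z^\Delta$ by the value of $\varphi$, breaking ties lexicographically. This order is total and translation invariant, and the coefficients of $P$ are units. So the largest exponent of $u$ is the sum of the largest exponents of $f$ and $P$, and likewise for the smallest. But $\varphi$ is not constant on the exponents $\{0\}\cup\{-e_\ell\mid\ell\in\Delta\}$ of $P$. It is therefore not constant on the exponents of $u$. This contradiction proves the claim.

By the claim and harmlessness, some $c_\Delta\in C$ is 1 at $j|_\Delta$ and 0 at every restriction $j'|_\Delta\ne j|_\Delta$ with $j'\in A$. Let $c^*(j')=\prod_\Delta c_\Delta(j'|_\Delta)$ if $j'$ agrees with $j$ at all levels outside the checks, and let $c^*(j')=0$ otherwise. The checks are disjoint, so $c^*$ is a codeword. It is 1 at $j$ and 0 on $A$.
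\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Since $(\alpha_h)$ is nonincreasing, $t\ge h$ holds exactly when $K\alpha_h>(y\bmod K)$. This is true for $\lceil K\alpha_h\rceil$ residues of $y$. The blocks in a cell have consecutive values of $y$ and a common length of at most $N^{1/2+o(1)}$. Headers occupy a fraction at most $N^{-1/6+o(1)}$ of each block. By Lemma~\ref{lem:geom}(d), it follows that
\[E_h(n)-E_h(N)=\alpha_h(n-N)+o(n)\qquad(N\le n\le N^2).\]
Summing over stages gives $a_h-o(1)\le E_h(n)/n\le b_h+o(1)$. At $n=N^2$ the ratio is $\alpha_h+o(1)$, so both bounds are approached. The proof for $E'_h$ is the same.
\end{proof}

The headers depend on the codewords, so they might reveal something about later bodies. We handle this by a union bound over their possible contents. A header of stage $K$ is specified by at most $K$ symbols from step (1) and, for each $k$ with $L_k\le K$, a vector of at most $K$ integers in $[-N,N]$ for step (2) and one of at most $\kappa^K$ modes for step (3). Call a string of the header's length \emph{admissible} if it has such a specification. Each header has at most $2^{N^{o(1)}}$ admissible strings, and this set of strings does not depend on the codewords or the starting stages.

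For an assignment $\eta$ of admissible strings to the headers of stage $K$, let $S^\eta$ be $S$ with those headers overwritten according to $\eta$. In every outcome, $S=S^\eta$ for some $\eta$.

\begin{observation}\label{obs:fresh}
Let $V$ be a subset of the body of a block $I(y,j)$ in stage $K$, and let $U$ be a set of positions preceding $V$. For each address occurring in $V$, let $A$ be the set of $j'$ such that $U$ contains a body position of the block $I(y,j')$ with that address. Suppose that all these sets $A$ are harmless for $I(y,j)$. Then, for each fixed $\eta$, the string $S^\eta[V]$ is uniform and independent of $S^\eta[U]$.
\end{observation}

\begin{proof}
The prefix $S[0..N-1]$ depends only on codewords of earlier stages. In stage $K$, each symbol of $S^\eta$ is a constant or a coordinate of one codeword. Distinct positions in $V$ use distinct codewords, and all codewords are independent. Apply Lemma~\ref{lem:code} to each codeword used in $V$.
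\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
Suppose that $G_k$ is active and does not fail at the start of the block $I(y,j)$. It then enters the body with all displacements at their targets.

\emph{Good blocks.} If the block is $k$-good, then $G_k$ enters the body with the rule $(\Delta_k,\hat\jmath)$, where $\hat\jmath=(j_1,\ldots,j_{\tau_k})$. Consider any frame of the body that it begins with this rule and these displacements. The frame starts at $n=\st(y,j)+qB_{\hat\jmath}$ for some $q\in\N$. By~\eqref{eq:target}, the prediction~\eqref{eq:predict} for position
\[n+\langle\hat\imath,\hat z\rangle_{\hat\jmath}=\st(y,j)+\langle\hat\imath,\hat z+q\rangle_{\hat\jmath}\]
is the sum, over $\ell\in\Delta_k$, of the symbols at the positions
\[\st(y,j-e_\ell)+\langle\hat\imath,\hat z+q\rangle_{\hat\jmath-e_\ell}.\]
The versions $j$ and $j-e_\ell$ have the same radices above level $\tau_k$, and $\hat\imath_\ell<m_\ell(j_\ell-1)$. The two offsets therefore expand to the same address $(i,z)$. By Lemma~\ref{lem:geom}(b), $I(y,j-e_\ell)$ is a block. The address occurs in its body because $z<M-H-w(j)\le M-H-w(j-e_\ell)$. The prediction is thus $\sum_{\ell\in\Delta_k}c_{y,i,z}(j-e_\ell)$, which is correct by~\eqref{eq:check}. By induction on frames, $G_k$ keeps its rule and its displacements throughout the body.

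\emph{Other blocks.} For odd $k$, the displacements are always 0, so $G_k$ never fails and any starting stage will do. Let $k$ be even, let $K\ge\max\{K_0,L_k\}$, and let $I(y,j)$ be a block that is not $k$-good. Fix $\eta$. Consider the run of $G_k$ through the body $V$ on $S^\eta$, starting idle with zero displacements.

Displacements change by at most 1 per frame. So all positions that head $\ell$ can read or buffer lie within $MB_j+L$ of $I(y,j-e_\ell)$, where a coordinate $-1$ is allowed. Let $U$ be the union of these neighborhoods over $\ell\in\Gamma_k$. By Lemma~\ref{lem:geom}(c), $U$ precedes $V$, and each set $A$ in Observation~\ref{obs:fresh} is contained in
\[\{j-e_\ell\mid\ell\in\Gamma_k,\ j_\ell\ge1\}.\]
This set is harmless. Indeed, the type is not $(0,0)$, so all checks are nonempty. On a check outside $\Gamma_k$, all its members agree with $j$. If the check $\Delta_k$ exists, then $j_\ell=0$ for some $\ell\in\Delta_k$, so fewer than $|\Delta_k|$ restrictions to $\Delta_k$ differ from that of $j$.

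Hence, given $S^\eta[U]$, the symbols in $V$ are independent and uniform. The mode in a frame is determined before that frame begins. The change in $D_\ell$ is then either 0 or $\sgn(x-x')$ for two new uniform symbols $x,x'$. So $D_\ell$ is a martingale over at most $N^{1/2+o(1)}$ frames. By Azuma's inequality, it ends with $|D_\ell|>N^{0.3}$ with probability at most $\exp(-N^{0.1-o(1)})$.

Blocks have length at least $N^{1/2}$, so $U$ meets at most $N^{o(1)}$ headers of stage $K$. Thus at most $2^{N^{o(1)}}$ choices of $\eta$ need to be distinguished. There are at most $N^2$ blocks and $K$ trailing heads. The probability that any of these runs in stage $K$ ends with some $|D_\ell|>N^{0.3}$ is therefore still at most $\exp(-N^{0.1-o(1)})$.

This bound does not depend on the starting stages. Choose $K_k$ so that its sum over $K\ge K_k$ is at most $2^{-k}$. Outside an event of probability $2^{-k}$, induction on blocks now shows that $G_k$ never fails: its displacements begin at 0, do not change on filler, and have absolute value at most $N^{0.3}$ at the end of each block. The Borel--Cantelli lemma completes the proof.
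\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:win}]
Let $k$ be odd, with $g_k=h-1$ and with the property in Lemma~\ref{lem:steer}. A correct prediction multiplies the capital of $G_k$ by $\kappa(1-1/L)\ge1$. A wrong one multiplies it by at least $1/L$, and there is at most one losing bet per frame. So every frame, and every initial part of a frame, multiplies the capital by at least $1/L$. A frame with $P$ predictions, all correct, multiplies it by at least $\kappa^P(1-1/L)^L\ge\kappa^P/L$.

Let $R(n)$ count the positions below $n$ in bodies of $k$-good blocks of stages $K\ge K_k$. Then
\[\log d_{G_k}(S[0..n-1])\ge\Big(1-\sum_{\ell\in\Gamma_k}\frac1{p_\ell}\Big)R(n)-\frac{\log L}{L}\,n-O(1).\]
Headers and filler have density 0, so $n-E_h(n)-o(n)$ body positions below $n$ have $t\le g_k$. Summing Lemma~\ref{lem:geom}(e) over stages gives
\[R(n)\ge n-E_h(n)-Cn\sum_{\ell\in\Gamma_k}\frac1\ell-o(n)\]
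for an absolute constant $C$. As $k\to\infty$ with $g_k=h-1$, both sums over $\Gamma_k$ and the ratio $(\log L_k)/L_k$ tend to 0. A sufficiently large $k$ therefore proves the oblivious statement. Even $k$ and $t'$ give the adaptive statement in the same way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lose}]
There are countably many gamblers, so we may fix $G$ and one of the two statements. Call a tower \emph{hard} if $t\ge h$ in the oblivious case, and if $t'\ge h$ in the adaptive case. Cut each body in a hard tower into \emph{windows} of length $\lceil N^{1/5}\rceil$, the last of which may be shorter.

Let $V$ be a window that begins at position $n$ in the block $I(y,j)$. Fix a state of $G$ and trailing head positions $\pi_1,\ldots,\pi_{h-1}\le n$. In the oblivious case, we use only the positions that $G$ actually has in step $n$, which are not random. Let
\[U_r=[\pi_r,\pi_r+|V|)\cap[0,n),\qquad U=U_1\cup\cdots\cup U_{h-1}.\]
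While $G$ crosses $V$ from this configuration, it reads only positions in $U\cup V$. We show that, for large $K$, every set $A$ in Observation~\ref{obs:fresh} is harmless.

Each $U_r$ meets at most one block of tower $y$, by Lemma~\ref{lem:geom}(c). Hence $|A|\le h-1$. Also $j\notin A$, since $U$ and $V$ are disjoint. In the adaptive case every check has size at least $t'\ge h$, so $A$ is harmless.

In the oblivious case, checks in odd groups have size $t\ge h$, and checks in even groups have size $t'\ge1$. It suffices to show that each $j'\in A$ agrees with $j$ on all shifted levels. Let $n_1\in V$ and $n_2\in U_r$ have the same address $(i,z)$ in $I(y,j)$ and $I(y,j')$, respectively. Let $\varsigma$ be the speed of head $r$, so that $n_2-\varsigma n_1=O(N^{1/5})$. Put $X=yM+H+w(j)+z\ge N^{1-o(1)}$. Up to errors of at most $N^{o(1)}$, we have $n_1=XB_j$ and $n_2=(X+w(j')-w(j))B_{j'}$. Therefore
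\[X(B_{j'}-\varsigma B_j)+\big(w(j')-w(j)\big)B_{j'}=O(N^{1/5}).\]
Because $\varsigma$ is a fixed rational, the first term is 0 or has absolute value at least $N^{1-o(1)}$. The second is 0 or has absolute value between $N^{1/4}$ and $N^{1/4+o(1)}$. For large $K$, both must be 0. Thus $w(j')=w(j)$, and Lemma~\ref{lem:geom}(a) gives the required agreement.

So in both cases, for each fixed $\eta$, the string $S^\eta[V]$ is uniform given $S^\eta[U]$. The factor by which the capital changes on $V$, starting from the fixed configuration, therefore has expectation 1. By Markov's inequality, it exceeds $\kappa^{N^{0.1}}$ with probability at most $\kappa^{-N^{0.1}}$.

A stage has at most $N^2$ windows, each with at most $|Q|N^{2(h-1)}$ configurations. Each $U_r$ meets at most two headers of the stage, so at most $2^{N^{o(1)}}$ choices of $\eta$ need to be distinguished for each configuration. The resulting union bound is summable over $K$. Almost surely, then, the actual run of $G$ on $S$ gains a factor of at most $\kappa^{N^{0.1}}$ on every window of every sufficiently late stage.

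Now let $n$ be any prefix length. Stage $K$ has $O(\min\{n,N^2\}N^{-1/5})$ windows contained in $[0,n)$. Summing over stages, these windows contribute at most $o(n)$ to $\log d_G(S[0..n-1])$. They cover $E_h(n)-o(n)$ positions in the oblivious case and $E'_h(n)-o(n)$ in the adaptive case. Every other position contributes at most 1, and the lemma follows.
\end{proof}

\end{document}
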